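# A late-time power law for the mutual information in the Page curve of a renormalization group improved Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The island formula for an eternal black hole involves the mutual information between two exterior regions $B_+$ and $B_-$. In earlier treatments this quantity is either set to zero or computed in a two-dimensional conformal model, where it decays exponentially. We determine it for a four-dimensional massless scalar field, with all partial waves and the exact scattering potential, on the renormalization group improved Schwarzschild black hole and on its classical limit. It never vanishes, and at late times it obeys the power law $I(B_+:B_-)\simeq (G_0M\,b_{\rm eff})^2/2t^4$. We give a formula for the length $b_{\rm eff}$ and show that it is asymptotic to the radius $b$ at which the radiation is collected, when that radius is large. Given the usual late-time island saddle, the Page curve therefore approaches its plateau as $t^{-4}$. At the Page time the deficit is at least of order $S_{BH}^{-4}$, whereas the conformal model makes it exponentially small in $S_{BH}$.

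---

The entropy of the radiation of an eternal black hole is expected to grow until the Page time and then to saturate. The island formula [1–3],

$$S(R)=\min\ \underset{\mathcal I}{\rm ext}\Big\{\frac{{\rm Area}(\partial \mathcal I)}{4G_N}+S_{vN}(\mathcal I\cup R)\Big\},\tag{1}$$

produces this behaviour. The complement of $\mathcal I\cup R$ consists of two shells $B_\pm$, one in each exterior. Purity of the state then gives

$$S_{vN}(\mathcal I\cup R)=S_{vN}(B_+)+S_{vN}(B_-)-I(B_+:B_-).$$

The first two terms are invariant under time translation. All the time dependence after the Page time thus comes from the mutual information.

Hashimoto, Iizuka and Matsuo [4] replaced the matter by a two-dimensional conformal field theory and dropped this term at late times. Saha, Gangopadhyay and Saha [5] proposed that it vanishes exactly. Saha, Roy Chowdhury and Gangopadhyay [6] applied that proposal to the renormalization group (RG) improved black hole and obtained a time-independent entropy, and it was developed further in [7]. Bousso and Penington [8] studied the position of the island beyond the $s$-wave approximation. We know of no computation of $I(B_+:B_-)$ itself for a four-dimensional field.

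In this work we find its exact late-time asymptotics. Correlators are known to bound mutual information from below [9]. For distant balls in a conformal vacuum, the replica trick shows that it is proportional to the square of a correlator [10, 11]. Our main step is an upper bound, quadratic in the correlator, that needs neither replicas nor a known modular Hamiltonian. Combined with Price's law for classical waves, it gives both the exponent and the coefficient.

Section I describes the background and derives the tail of the two-sided correlator. Section II states and proves the main result. Section III applies it to the Page curve, and Section IV concludes. The appendix checks the hypotheses of Price's law for the improved metric.

## I. The quantum corrected Schwarzschild black hole and its two-sided correlator

We use the same form of the Bonanno–Reuter metric [12] as [6]:

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2mr}{r^2+q},\qquad m=G_0M,\quad q=\tilde\omega G_0 .\tag{2}$$

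We assume only $m^2>q\ge0$, so $\tilde\omega$ need not be small. The outer horizon is at $r_+=m+\sqrt{m^2-q}$. Its surface gravity is $\kappa$, and $\beta=2\pi/\kappa$. We write $x(r)=\int dr/f$ for the tortoise coordinate.

Let $\Sigma=(r_+,\infty)\times S^2$, with measure $d\nu=r^2f^{-1}dr\,d\Omega$. A minimally coupled massless scalar obeys $\partial_t^2\phi+H^2\phi=0$, where $H\geq0$ is self-adjoint on $L^2(\Sigma,d\nu)$ and

$$\|Hu\|^2=\int\big(r^2f\,|\partial_ru|^2+|\nabla_\Omega u|^2\big)\,dr\,d\Omega .$$

Define

$$\varrho(r)=\Big(\int_r^\infty\frac{dr'}{r'^2f(r')}\Big)^{-1}=r-m+O(r^{-1}).$$

For compactly supported $u$, the Cauchy–Schwarz inequality along radial lines gives

$$\int|u(r,\Omega)|^2d\Omega\le\|Hu\|^2/\varrho(r).\tag{3}$$

Hence $\ker H=0$, and every $g\in C_c^\infty(\Sigma)$ lies in the domain of $H^{-1}$.

On the two exteriors, the Hartle–Hawking state is the Gaussian thermofield double of $H$ [13]. We let time run to the future on both sides. The two-sided correlator $\langle\phi_+(t_+,y)\,\phi_-(t_-,y')\rangle$ is then the kernel $K(T;y,y')$ of

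$$K(T)=\frac{\cos HT}{2H\sinh(\beta H/2)},\qquad T=t_++t_- .\tag{4}$$

Our input from classical wave theory is Price's law. Put $E(t)=H^{-1}\sin Ht$. For $g,g'\in C_c^\infty(\Sigma)$,

$$\lim_{t\to\infty}t^3\langle g,E(t)g'\rangle=-\frac{2m}{\pi}\int\bar g\,d\nu\int g'\,d\nu .\tag{5}$$

For $q=0$ this follows from Theorem 1.1 of Hintz [14]. For $q>0$ it follows from the theorem of Angelopoulos, Aretakis and Gajic [15], which is stated and applied in the appendix.

**Lemma 1.** *As $T\to\infty$,*

$$T^2K(T;y,y')\to-\frac{m}{\pi\beta},\qquad T^2\partial_T^jK(T;y,y')\to0\quad(j\ge1),$$

*uniformly with all spatial derivatives on compact subsets of $\Sigma\times\Sigma$.*

*Proof.* Fix a compact support for $g$ and $g'$. By (5) and the uniform boundedness principle, there is a $p$ such that

$$|\langle g,E(t)g'\rangle|\le C(1+|t|)^{-3}\|g\|_{C^p}\|g'\|_{C^p}.$$

The Fourier transform of $\frac{\pi}{2\beta}{\rm sech}^2\frac{\pi\tau}{\beta}$ is $\frac{\beta\omega/2}{\sinh(\beta\omega/2)}$. Therefore

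$$\partial_TK(T)=-\frac1\beta\int d\tau\,\frac{\pi}{2\beta}\,{\rm sech}^2\Big(\frac{\pi\tau}{\beta}\Big)E(T+\tau).\tag{6}$$

As a distribution, $T^3\partial_TK$ thus tends to $2m/\pi\beta$. Further derivatives can be moved onto the ${\rm sech}^2$. So every $\partial_T^jK$ with $j\ge1$ is $O(T^{-3})$, with the same $p$.

It follows that $K(T)$ has a limit. This limit equals the time average of (4), which vanishes because $\ker H=0$. Integrating (6) from infinity gives $T^2K\to-m/\pi\beta$ as a distribution.

Finally, $(H_y^2+H_{y'}^2)K=-2\partial_T^2K$, and the operator on the left is elliptic. Iterating the interior elliptic estimate bounds $T^2K$ and $T^3\partial_T^jK$ in every local $C^k$ norm. The Arzelà–Ascoli theorem then makes the convergence smooth. ∎

## II. After Page time scenario and the late-time law for the mutual information

Let $B_\pm$ extend from the island boundary $(t_a,a)$ to the edge $(t_b,b)$ of the radiation region. With $\Delta x=x(b)-x(a)$, the two-dimensional formulas used in [4, 6] give

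$$I_{2d}=-\frac c3\log(1-z),\qquad z=\frac{\cosh\kappa\Delta x-\cosh\kappa(t_a-t_b)}{\cosh\kappa\Delta x+\cosh\kappa(t_a+t_b)} .\tag{7}$$

For $t_a=t_b=t$ this decays as $e^{-2\kappa t}$. It vanishes only if $|t_a-t_b|=\Delta x$, which is the condition imposed in [5, 6]. That condition makes the endpoints of each shell null separated. Their distance is then zero, and the two-dimensional expression for $S_{vN}(B_\pm)$ is singular. We therefore keep the shells spacelike and compute the mutual information.

Let $I_a(t)$ denote $I(B_+:B_-)$ for the four-dimensional field when both shells are $B=(a,b)\times S^2$ at time $t$. Here mutual information means Araki's relative entropy between the state and the product of its restrictions. It is the increasing limit of the ordinary mutual information over finite sets of modes [16].

For complex data $F=(g,k)$ with $g,k\in C_c^\infty(\Sigma)$, put $\Phi(F)=\int(g\phi+k\,\partial_t\phi)\,d\nu$. For $|s|\le\frac12$ define

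$$Q_s(F)=(\tfrac12+s)\langle\Phi(F)^\dagger\Phi(F)\rangle+(\tfrac12-s)\langle\Phi(F)\Phi(F)^\dagger\rangle ,$$

and set

$$\mathcal C_s=\sup_{{\rm supp}F\subset B}\frac{|\int g\,d\nu|^2}{Q_s(F)},\qquad b_{\rm eff}(a,b)^2=\int_{-1/2}^{1/2}\Big(\frac{\mathcal C_s}{4\pi\beta}\Big)^2ds .\tag{8}$$

The length $b_{\rm eff}$ depends only on the thermal state of one exterior.

**Theorem.** *Let $m^2>q\geq 0$ and $r_+<a<b$.*

*(i) The mutual information $I(B_+:B_-)$ is strictly positive at all times, for any spacelike shells in the two exteriors.*

*(ii) One has $0<b_{\rm eff}<\infty$, and*

$$\boxed{\ \lim_{t\to\infty}t^4\,I_a(t)=\tfrac12\,(G_0M)^2\,b_{\rm eff}(a,b)^2\ }\tag{9}$$

*(iii) As $b\to\infty$, $\ b_{\rm eff}=b\,\big[1+O(\sqrt{\beta/b})\big]$, uniformly for $r_+<a\le b-\beta$.*

We first write $I$ as an integral of determinants. We then bound the integrand, take the late-time limit, and estimate $b_{\rm eff}$.

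### A. The mutual information as an integral of determinants

On $L^2\oplus L^2$ introduce

$$\hat F=\tfrac1{\sqrt2}\big(H^{-1}g+ik,\ H^{-1}g-ik\big),\qquad L=H\oplus(-H).$$

Time translation by $\tau$ sends $F$ to data $F_\tau=(g_\tau,k_\tau)$ with $\hat F_\tau=e^{iL\tau}\hat F$. The support grows by at most $|\tau|$ in the coordinate $x$. Expanding $\Phi$ in creation and annihilation operators gives

$$Q_s(F)=\langle\hat F,v_s(L)\hat F\rangle,\qquad v_s(\lambda)=\frac\lambda2\coth\frac{\beta\lambda}2+s\lambda .\tag{10}$$

Throughout, $\delta=\frac12-|s|$. The form $Q_s$ is affine in $s$ and nonnegative at $s=\pm\frac12$. Hence

$$2\delta\,Q_0\le Q_s\le2Q_0 .\tag{11}$$

This holds equally for the joint system of both exteriors. Also $\beta v_0\ge1$ and $v_s\ge|\lambda|/(e^{\beta|\lambda|}-1)$, so

$$\beta v_s(\lambda)\ge\max\big(e^{-\beta|\lambda|},2\delta\big),\qquad\text{and}\qquad \beta v_s(\lambda)\ge1\ \text{ if }s\lambda\ge0 .\tag{12}$$

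For a sesquilinear form $\mathcal J$ on data, let $\mathcal J[s]$ be the operator that represents it on the $Q_s$-completion of the data supported in $B$. The form of interest is

$$\mathcal K_T(F,F')=\langle\Phi_+(F)^\dagger\,\Phi_-(F')\rangle ,$$

with the fields taken at times $t_\pm$. Its kernels are $K$, $\partial_TK$ and $\partial_T^2K$.

**Lemma 2.** *With $T=2t$,*

$$I_a(t)=-\frac12\int_{-1/2}^{1/2}ds\ \log\det\big(1-\mathcal K_T[s]^*\,\mathcal K_T[s]\big).\tag{13}$$

*Proof.* Consider a Gaussian state of $n$ modes with covariance matrix $\Gamma$, canonical symplectic form $\Omega$ and symplectic eigenvalues $\nu_j$. Then $\det(\Gamma+is\Omega)=\prod_j(\nu_j^2-s^2)$. Moreover,

$$1+\tfrac12\int_{-1/2}^{1/2}\log(\nu^2-s^2)\,ds=(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12),$$

which is the entropy of one mode. Thus

$$S=n+\tfrac12\int_{-1/2}^{1/2}\log\det(\Gamma+is\Omega)\,ds,$$

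a representation also recorded in [17]. The matrix $\Gamma+is\Omega$ is the matrix of $Q_s$.

Now restrict $g$ and $k$ to a finite-dimensional space spanned by real functions in $C_c^\infty(B)$, on each side. Fields on opposite sides commute, so the off-diagonal block of the joint $Q_s$ is $\mathcal K_T$ for every $s$. The block determinant formula gives (13) for these modes.

Enlarge the space along a sequence with dense union. The singular values of the compressed operators increase to those of $\mathcal K_T[s]$, and monotone convergence gives (13). ∎

### B. A quadratic bound

The difficulty in (13) lies near $s=\pm\frac12$. From (11) one gets only $\|\mathcal J[s]\|\le\|\mathcal J[0]\|/2\delta$, and the square of this is not integrable. Time translation symmetry and causality remove the divergence.

Call a form $\mathcal J$ with smooth kernels *stationary* if $\mathcal J(F_\tau,F'_{-\tau})=\mathcal J(F,F')$ for all $\tau$. The form $\mathcal K_T$ is stationary, because it depends only on $t_++t_-$. So is

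$$\mathcal U(F,F')=\int\bar g\,d\nu\int g'\,d\nu ,$$

because $\int g_\tau\,d\nu$ is the value of $\Phi(F_\tau)$ on the static solution $\phi=1$.

Let $B^d$ be the shell $B$ widened by $d$ in the coordinate $x$ at both ends. Let $\|\mathcal J\|_*$ be the $C^4$ norm of the kernels of $\mathcal J$ on $B^{6\beta}\times B^{6\beta}$.

**Lemma 3.** *There is a constant $C$, depending only on the background and on $B$, such that every stationary form satisfies*

$$\|\mathcal J[0]\|_{HS}^2+\int_{-1/2}^{1/2}ds\,\log\frac2\delta\ \|\mathcal J[s]\|_{HS}^2\le C\,\|\mathcal J\|_*^2 .\tag{14}$$

*Proof.* We use an iterated box filter, the device behind Ehrenpreis cutoffs [18]. Given $d>0$ and $\delta$, put

$$N=\lceil\log(1/\delta)\rceil,\qquad \Lambda=\frac{eN}{d},\qquad \psi(\omega)=\Big(\frac{\sin(d\omega/N)}{d\omega/N}\Big)^N .$$

The function $\psi$ is the Fourier transform of a probability measure supported in $[-d,d]$. It satisfies

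$$|\psi|\le1,\qquad|\psi(\omega)|\le\delta\ \text{ for }|\omega|\ge\Lambda,\qquad e^{\beta\Lambda}\le(e/\delta)^{e\beta/d}.\tag{15}$$

Take $d=2e\beta$, which is less than $6\beta$. Choose a smooth real cutoff $\chi$ that equals $1$ on $B^d$ and is supported in $B^{6\beta}$. The components of $F$ are

$$g=H(\hat F^++\hat F^-)/\sqrt2,\qquad k=(\hat F^+-\hat F^-)/i\sqrt2 .$$

We can therefore write $\mathcal J(\chi F,\chi F')=\langle\hat F,Z\hat F'\rangle$. The blocks of $Z$ are the cut-off kernels, with at most one factor of $H$ on each side. Since $H^2$ is a second-order differential operator,

$$\|(1+|L|)\,Z\,(1+|L|)\|_{HS}\le C\|\mathcal J\|_* .\tag{16}$$

Together with $\beta v_0\ge1$, this bounds the first term in (14).

Suppose $F,F'$ are supported in $B$ and $|\tau|\le d$. The cutoff then does not affect $F_\tau$ or $F'_{-\tau}$. Stationarity gives

$$\mathcal J(F,F')=\langle\hat F,\,e^{-iL\tau}Z\,e^{-iL\tau}\hat F'\rangle .$$

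Left and right multiplication by $L$ are commuting self-adjoint operators on the space of Hilbert–Schmidt operators. Let $\mu(d\lambda,d\lambda')$ be their joint spectral measure in the vector $Z$. Averaging the last identity over $\tau$ with the measure of $\psi$ multiplies $Z$ by $\psi(\lambda+\lambda')$. The map $F\mapsto v_s(L)^{1/2}\hat F$ is an isometry for $Q_s$, so

$$\|\mathcal J[s]\|_{HS}^2\le\int\frac{\psi(\lambda+\lambda')^2}{v_s(\lambda)\,v_s(\lambda')}\,d\mu .\tag{17}$$

Put $w=\beta(|\lambda|+|\lambda'|)$. By (12) and (15), there are three cases for the integrand.

- If $s\lambda\ge0$ or $s\lambda'\ge0$, it is at most $\beta^2/\max(e^{-w},2\delta)$.
- Otherwise $\lambda$ and $\lambda'$ have the same sign, so $w=\beta|\lambda+\lambda'|$. If $|\lambda+\lambda'|<\Lambda$, it is at most $\beta^2e^{w}\le\beta^2(e/\delta)^{1/2}$.
- In the remaining case it is at most $\beta^2\delta^2/(2\delta)^2=\beta^2/4$.

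Splitting the range at $2\delta=e^{-w}$ gives

$$\int_0^{1/2}d\delta\,\log\frac2\delta\,\Big[\frac1{\max(e^{-w},2\delta)}+\Big(\frac e\delta\Big)^{1/2}\Big]\le C(1+w)^2 .$$

By (16), the integral of $(1+w)^2$ against $\mu$ is at most $C\|\mathcal J\|_*^2$. This proves (14). ∎

### C. The late-time limit

Put $\gamma=-m/(\pi\beta T^2)$. Lemma 1 says that

$$\mathcal K_T=\gamma\,\mathcal U+\mathcal R_T,\qquad\|\mathcal R_T\|_*=o(|\gamma|),$$

and $\mathcal R_T$ is stationary. The operator $\mathcal U[s]$ has rank one and norm $\mathcal C_s$. Lemma 3 therefore shows that $\int\log(2/\delta)\,\mathcal C_s^2\,ds<\infty$. In particular $b_{\rm eff}$ is finite, and it is clearly positive. The same lemma, applied to $\mathcal R_T$, gives

$$\gamma^{-2}\int\|\mathcal K_T[s]\|_{HS}^2\,ds\ \longrightarrow\ \int\mathcal C_s^2\,ds .\tag{18}$$

It remains to replace the logarithm in (13) by its first-order term. For large $T$, Lemma 3 gives $\|\mathcal K_T[0]\|\le\frac12$. Let $Q_s^{\rm tot}$ be the form for both shells together, and $Q_s^{\rm diag}$ its block-diagonal part. By (11),

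$$Q_s^{\rm tot}\ge2\delta\,Q_0^{\rm tot}\ge\delta\,Q_0^{\rm diag}\ge\tfrac\delta2\,Q_s^{\rm diag}.$$

Hence $\|\mathcal K_T[s]\|\le1-\delta/2$, and

$$Y_s:=-\log\big(1-\|\mathcal K_T[s]\|^2\big)\le\log(2/\delta).$$

For each fixed $|s|<\frac12$ we also have $Y_s\to0$, since $\|\mathcal K_T[s]\|\le\|\mathcal K_T[0]\|/2\delta$.

For $0\le \xi<1$ one has $\xi\le-\log(1-\xi)\le \xi\,[1-\log(1-\xi)]$. Applying this to the squared singular values in (13) yields

$$0\le I_a-\frac12\int\|\mathcal K_T[s]\|_{HS}^2\,ds\le\frac12\int Y_s\,\|\mathcal K_T[s]\|_{HS}^2\,ds .\tag{19}$$

The right-hand side is at most

$$\gamma^2\int Y_s\,\mathcal C_s^2\,ds+\int\log\frac2\delta\,\|\mathcal R_T[s]\|_{HS}^2\,ds .$$

The first term is $o(\gamma^2)$ by dominated convergence, and the second is $o(\gamma^2)$ by Lemma 3. With (18) and $T=2t$ we obtain

$$I_a(t)\sim\frac{\gamma^2}{2}\,(4\pi\beta)^2\,b_{\rm eff}^2=\frac{m^2b_{\rm eff}^2}{2t^4}.$$

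This proves (ii).

For (i), the domain of dependence of a spacelike shell contains a piece of a constant-time slice. Choose nonzero $g,g'\ge0$ supported in such pieces on the two sides. If the mutual information vanished, the state on the two regions would be a product. Then $\langle g,K(T)g'\rangle$ would vanish on an interval of $T$, since small time translates of the smeared fields remain in the regions. By (4), this function is analytic for $|{\rm Im}\,T|<\beta/2$, so it would vanish identically. That contradicts Lemma 1.

### D. The coefficient

For a lower bound, fix $r_1\in[a,b)$, and let $\mathcal V$ be the $\nu$-volume of the shell $r_1<r<b$. Take $F=(g,0)$, with $g$ a smooth nonnegative radial approximation to $\mathcal V^{-1}$ times the indicator of that shell. Inequality (3) gives $\|H^{-1}g\|^2\le1/4\pi\varrho(r_1)$. The term $s\lambda$ in (10) cancels for such $F$, and $v_0\le\beta^{-1}+\beta\lambda^2/12$. Therefore

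$$b_{\rm eff}\ge\Big[\frac1{\varrho(r_1)}+\frac{\pi\beta^2}{3\mathcal V}\Big]^{-1}.\tag{20}$$

For an upper bound, take any $d>2e\beta$, and define $b_d$ by $x(b_d)=x(b)+d$. Let $h$ be real, compactly supported and equal to $1$ on $B^d$. Put $\hat h=(Hh,Hh)/\sqrt2$. For $F$ supported in $B$ and $|\tau|\le d$,

$$\int g\,d\nu=\int h\,g_\tau\,d\nu=\langle\hat h,e^{iL\tau}\hat F\rangle .$$

Average over $\tau$ as in Lemma 3. The Cauchy–Schwarz inequality, together with (12) and (15), gives

$$\mathcal C_s\le\|Hh\|^2\,\sup_\lambda\frac{\psi(\lambda)^2}{v_s(\lambda)}\le\beta\,\|Hh\|^2\,(e/\delta)^{e\beta/d}.$$

The profile $\min\big(1,\varrho(b_d)/\varrho(r)\big)$ has Dirichlet energy $4\pi\varrho(b_d)$. It can be cut off at both ends with arbitrarily small extra energy. At the horizon end, a linear cutoff over a length $X$ in $x$ costs $O(1/X)$. Integrating over $s$, we find

$$b_{\rm eff}\le\varrho(b_d)\,\sqrt{\frac{(2e)^\eta}{1-\eta}},\qquad\eta=\frac{2e\beta}{d}.\tag{21}$$

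Choosing $r_1=b-\beta$ in (20) and $d=\sqrt{\beta b}$ in (21) proves (iii). ∎

Three comments are in order.

1. For $b\gg\beta$ the law becomes $I\simeq(G_0Mb)^2/2t^4$. The temperature and the RG parameter $\tilde\omega$ cancel from the leading coefficient.

2. The form $\mathcal U$ is spherically symmetric, so the leading term comes from the $s$-wave. The conformal model misses it because it discards the potential for that wave.

3. Lemmas 2 and 3 do not use Price's law. Whenever $\|\mathcal K_T\|_*$ is small, they combine with (11) and (19) to give
$$\tfrac18\|\mathcal K_T[0]\|^2\le I_a\le C\|\mathcal K_T\|_*^2 .$$
The mutual information is thus controlled from both sides by the square of the correlator.

## III. Approach to the plateau and the deficit at the Page time

Place the island boundaries at radii $a_\pm$ and times $t+\tau_\pm$, where $t$ is the time at $b$. The generalized entropy in (1) is

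$$S_{\rm gen}=S_1(\tau_+,a_+)+S_1(\tau_-,a_-)-I(B_+:B_-).\tag{22}$$

Here $S_1$ is the renormalized sum of the gravitational and matter entropies of one shell. It does not depend on $t$. Its explicit form will not be needed, so the result is unchanged if the area term is modified by the running of $G$.

We make one assumption in this section, namely that the usual late-time island saddle [3, 4, 8] exists. To be precise, let $S_1$ be continuous on a rectangle $|\tau|\le\tau_0$, $a_1\le a\le a_2$, with $a_1>r_+$ and $x(a_2)+\tau_0<x(b)$. Suppose the rectangle has an interior point $(0,a_*)$ such that

$$S_1(\tau,a_*)<S_*:=S_1(0,a_*)<S_1(0,a)\qquad(\tau\ne0,\ a\ne a_*).\tag{23}$$

We evaluate the extremum in (1) by the maximin prescription [19] on this rectangle:

$$S_{\rm isl}(t)=\sup_{\tau_\pm}\,\inf_{a_\pm}S_{\rm gen}.$$

After the Page time $S(R)=S_{\rm isl}$, and the plateau is $2S_*\simeq2S_{BH}$. Denote the deficit by $\Delta(t)=2S_*-S_{\rm isl}(t)$.

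**Corollary.** *Assume (23). For every $t$, and every $a_0<b$ with $x(a_0)\ge x(a_*)+\tau_0$,*

$$\Delta(t)\ge I_{a_0}(t)>0.\tag{24}$$

*For any $r_+<a'<a_*<a''<b$,*

$$\tfrac12m^2b_{\rm eff}(a'',b)^2\le\liminf_{t\to\infty}t^4\Delta\le\limsup_{t\to\infty}t^4\Delta\le\tfrac12m^2b_{\rm eff}(a',b)^2 .\tag{25}$$

*Proof.* The domain of dependence of the shell with inner boundary $(t+\tau,a)$ contains the constant-time shell $x(a)+|\tau|<x<x(b)$. Mutual information is monotone under inclusion. Setting $a_\pm=a_*$ therefore gives $S_{\rm gen}\le2S_*-I_{a_0}(t)$ for all $\tau_\pm$. This proves (24).

Next put $\epsilon=x(a'')-x(a_*)$, and again set $a_\pm=a_*$. If both $|\tau_\pm|\le\epsilon$, then $S_{\rm gen}\le2S_*-I_{a''}(t)$. Otherwise, (23) and continuity put $S_{\rm gen}$ below $2S_*$ by a positive amount independent of $t$. Since $I_{a''}\to0$, we have $\Delta\ge I_{a''}$ for large $t$.

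Finally set $\tau_\pm=0$. If both $a_\pm\ge a'$, then $S_{\rm gen}\ge2S_*-I_{a'}(t)$. Otherwise the two $S_1$ terms exceed $2S_*$ by a positive amount independent of $t$, while the mutual information is at most $I_{a_1}(t)\to0$. Hence $\Delta\le I_{a'}$ for large $t$. Now (25) follows from (9). ∎

For $b\gg\beta$, part (iii) of the theorem makes the two sides of (25) agree to leading order. The late-time Page curve is then

$$S(R)\simeq2S_*-\frac{(G_0M\,b)^2}{2\,t^4}.\tag{26}$$

We can also compare the two models at the Page time. Let $G_0\to0$ with $m$, $q$ and $b$ fixed. The island boundary then approaches the horizon, but $a_0$ in (24) can be held fixed. At $t=\alpha\beta S_{BH}$, for any fixed $\alpha>0$, equations (9) and (24) give

$$\Delta\ge(1+o(1))\,\frac{m^2\,b_{\rm eff}(a_0,b)^2}{2\alpha^4\beta^4}\ S_{BH}^{-4}.\tag{27}$$

In the conformal model the Page time is $t_P=3\beta S_{BH}/\pi c$. At that time (7) is of order $e^{-12S_{BH}/c}$, up to a power of $S_{BH}$. The term that this model makes nonperturbatively small is thus at least of order $G_0^4$ for the four-dimensional field.

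## IV. Conclusion

We have found the exact late-time law (9) for $I(B_+:B_-)$ on every non-extremal black hole of the family (2), including Schwarzschild. It replaces both the exact vanishing proposed in [5–7] and the exponential decay of the conformal model. The island formula needs no extra constraint to produce a plateau. The mutual information stays positive, and it measures how far the entropy lies below that plateau.

The results have the following limits.

- The theorem concerns a free, minimally coupled massless scalar. Other fields have different tails.
- The corollary also assumes the saddle (23), which we have not derived for the four-dimensional field.
- The limit (9) is taken at fixed $a$ and $b$. We have not shown that it is uniform as $a\to r_+$, so at the Page time we claim only the lower bound (27).
- As in [4, 6], the background is fixed and the self-gravity of the thermal bath is neglected. The tail comes from scattering off the $m/r$ term at large radii, so it depends on keeping that term beyond $r=b$.

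## Appendix: Price's law for the improved metric

The result of [15] applies to static spherically symmetric metrics of the form (2) with a general lapse function. It covers any $f$ that has a simple zero at $r_+$, is positive beyond it, and has an expansion $1-2m/r+O(r^{-2})$ in powers of $1/r$. It assumes two estimates for the wave equation:

- boundedness of the non-degenerate energy;
- integrated local energy decay, where a finite loss of time derivatives is allowed at trapping.

The conclusion is that a solution with smooth compactly supported data equals $-8I_0^{(1)}t^{-3}+O(t^{-3-\epsilon})$ on compact sets. For data $(\phi,\partial_t\phi)=(0,g')$ at $t=0$, the formula of [15] for the constant reduces to $I_0^{(1)}=\frac m{4\pi}\int g'\,d\nu$. This is (5). We now check the two estimates by standard methods.

A real spherical harmonic component $u$ of $r\phi$ obeys

$$u_{tt}-u_{xx}+Vu=0,\qquad V=\ell(\ell+1)W+\frac{f f_r}{r}>0,\qquad W=\frac f{r^2}.$$

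Let $\mathsf E[u]$ be its conserved energy.

**The photon sphere.** One computes

$$W_r=\frac2{r^3}\Big(\frac mP-1\Big),\qquad P(r)=\frac{(r^2+q)^2}{r(3r^2+q)} .$$

The sign of $P_r$ is that of $3r^4-6qr^2-q^2$. It changes at most once for $r>0$, from negative to positive. Since $r_+^2>q$,

$$\frac{P(r_+)}m=\frac{2(r_+^2+q)}{3r_+^2+q}<1 .$$

Also $P\to\infty$ at infinity. Hence $W$ has exactly one critical point outside the horizon, and it is a non-degenerate maximum.

**Large $\ell$.** We have $W_x\asymp e^{2\kappa x}$ as $x\to-\infty$ and $-W_x\asymp x^{-3}$ as $x\to+\infty$. At both ends $(ff_r/r)_x=O(|W_x|)$. For large $\ell$, the potential $V$ therefore has a single critical point $x_\ell$, which converges to the photon sphere. The multiplier $\zeta=\tanh\kappa(x-x_\ell)$ then satisfies $-\zeta V_x\ge c_0\,\ell^2\zeta^2\zeta_x$, with $c_0>0$ independent of $\ell$. The wave equation gives

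$$-\frac d{dt}\int u_t\big(\zeta u_x+\tfrac12\zeta_xu\big)dx=\int\Big[\zeta_xu_x^2-\tfrac12\zeta V_xu^2+\tfrac12\kappa^2\zeta_x(1-3\zeta^2)u^2\Big]dx .$$

The integral on the left is $O(\mathsf E)$, because $\zeta_x^2\le CV$. Thus, uniformly in large $\ell$,

$$\iint\zeta_x\big[u_x^2+(1+\ell^2\zeta^2)u^2\big]\,dx\,dt\le C\,\mathsf E[u].\tag{A1}$$

For a compactly supported cutoff $\chi(x)\geq0$ we also have

$$\frac d{dt}\int\chi\,uu_t\,dx=\int\big[\chi\,(u_t^2-u_x^2-Vu^2)+\tfrac12\chi_{xx}u^2\big]dx .\tag{A2}$$

Away from the photon sphere, (A1) and (A2) control the full local energy without loss. Near it, (A1) applied to $u_t$ controls $u_t^2$, and then (A2) controls $Vu^2$. This costs one time derivative.

**The remaining values of $\ell$.** There are finitely many of these. Since $V>0$, the static solution that is bounded at the horizon is convex and grows at infinity. There is therefore no zero-energy resonance. By one-dimensional scattering theory, the scattering solutions of unit incoming amplitude are locally bounded by $C\min(1,\omega)$. Plancherel's theorem gives $\int(u^2+u_t^2)\,dt\le C\,\mathsf E[u]$, locally uniformly in $x$. Then (A2) controls $u_x^2$.

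Summing over harmonics gives integrated decay on compact subsets of the exterior. The red-shift argument of [20] requires only $\kappa>0$. It extends this estimate to the horizon and yields boundedness of the non-degenerate energy.
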